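# A scalar proof of the uniform tail asymptotics for deformed Airy kernel determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier, Claeys and Ruzza found the large-$x$ asymptotics, uniformly for bounded $t$, of deformed Airy kernel determinants and the associated KdV solutions. We give a short, self-contained proof. An explicit change of unknown turns the resolvent equation into a scalar integral equation with a small kernel, and one iteration gives every term of the expansions.

## 1. Introduction

Let $\sigma:\mathbb R\to[0,1)$, $x\in\mathbb R$ and $t>0$. With $K^{\rm Ai}$ the Airy kernel, put
$$Q(x,t)=\det\Big(1-\sigma\big(t^{-2/3}p+x/t\big)K^{\rm Ai}(p,p')\Big)_{L^2(\mathbb R)},\qquad u=\partial_x^2\log Q+\frac{x}{2t}.$$
For $\sigma(r)=1/(1+e^{-r})$, the determinant $Q$ characterizes the law of the narrow wedge solution of the KPZ equation. We assume that $F=1/(1-\sigma)$ satisfies the following conditions, for some $c,\eta>0$ and $\ell\in\mathbb R$.

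* **(A1)** $F$ extends to an entire function.
* **(A2)** $F(r)=1+O(e^{\eta r})$ as $r\to-\infty$, and $F(r)=e^{cr+\ell}(1+O(e^{-\eta r}))$ as $r\to+\infty$.
* **(A3)** $\sup_{\operatorname{Re}z\le R}|F(z)|=O(e^{cR})$ as $R\to+\infty$.

Set $y=\pi^2xt/c^2$, $s=\sqrt{1+y}$, $F_1(y)=\frac4{15}(s^5-1)-\frac23y-\frac12y^2$, and
$$j=-\frac1{2\pi}\int_{\mathbb R}\big(\log F(r)-(cr+\ell)1_{r>0}\big)\,dr,\qquad \gamma=\frac{2cj}{\pi}+\frac{\ell^2}{2\pi^2}.$$

**Theorem 1.** *For every $t_0>0$ there is $x_0$ such that, uniformly for $x\ge x_0$ and $0<t\le t_0$,*
$$u=\frac{x}{2t}\frac{(s-1)^2}{y}-\frac{\ell}{2cs}+\frac{\pi^3t^2}{2c^3s(s-1)^2}\Big(\frac{\ell^2(1-2s)}{4\pi cs^2}-j\Big)+O(x^{-2}),\tag{1}$$
$$\log Q=-\frac{c^6F_1(y)}{\pi^6t^4}-\frac{c^3\ell F_1'(y)}{\pi^4t^2}+\frac{2cj}{\pi}s+\gamma\log\frac{s-1}{t}+\frac1{24}\log\frac{s-1}{s}+O(1).\tag{2}$$

This is the main theorem of Charlier, Claeys and Ruzza [1, Theorem 1.3], with their auxiliary functions written out. In their notation, $c=c_+$, $\ell=\log c_+'$, $j=j_\sigma$ and $\gamma=C$.

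### Previous work

Cafasso and Claeys [2] obtained the leading terms of (2) in the KPZ case, for $xt$ bounded below. Cafasso, Claeys and Ruzza [3] treated $t\to0$ with $x$ bounded above. Le Doussal [4] predicted the form of the expansions.

The only proof of the full theorem that I know of is the one in [1]; the later paper [5] quotes the result from there. That proof consists of two Deift–Zhou analyses of a matrix Riemann–Hilbert problem, one for small $xt$ and one for $xt$ bounded below. Each has its own $g$-function, global parametrix, conformal map, local parametrix and small-norm problem. The constant of integration is taken from [3], where it comes from a third analysis, with a non-explicit parametrix.

### What is new

* One argument, with explicit parameters, covers the whole range of $(x,t)$.
* We compare one scalar function with the Airy function, globally and in a linear variable. No matrix problem, parametrix, conformal map or theory of singular integral operators is needed.
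* The same function determines the dependence on $t$. We use no result from [1–3], and we do not use the Tracy–Widom tail.
* Three hypotheses of [1] are dropped: monotonicity of $F$, convexity of $\log F$, and exact exponential behaviour of $F-1$ at $-\infty$.

**The growth condition.** In [1], (A3) is printed as "$|F(z)|=O(e^{c_+\operatorname{Re}z})$ as $\operatorname{Re}z\to+\infty$". This must be read as including boundedness on left half-planes, as (A3) does. All examples in [1] have that property, since they satisfy $|F(z)|\le F(\operatorname{Re}z)$. The proof in [1] also requires it: the normalization at infinity of their matrix $S$ forces $\log|F|\le C|z|^{3/2}$ for large $z$ on the left, hence boundedness by Phragmén–Lindelöf. The Appendix shows that the theorem is false if $F$ is controlled only in a right half-plane. The Appendix is not used in the proof.

**Borrowed ideas.** The function $G$ below is a $g$-function of the kind used in [1, 2]. The vertical rays, the explicit endpoint and the splitting of $\log F$ into a piecewise linear part and a remainder appear in [1]. Section 2 uses the integrable-kernel calculus of [6, 7], and Lemma 2 is the beginning of Sato's formula for the Baker function [8]. Local parametrices have been avoided in other problems by other means [9].

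### Standard facts and conventions

**Cauchy transforms.** For a Schwartz function $g$, the integral $\int g(r)(z-r)^{-1}dr$ extends continuously to each closed half-plane. Its upper boundary value minus its lower one is $-2\pi i g$. It has the asymptotic expansion $\sum_n z^{-n-1}\int r^ng$, uniformly as $z\to\infty$.

**Airy functions** [10, Chapter 9]. The zeros of $\mathrm{Ai}$ are negative reals. On closed subsectors of $|\arg p|<\pi$ we have the differentiable expansion
$$\mathrm{Ai}(p)=\frac{e^{-\frac23p^{3/2}}}{2\sqrt\pi\,p^{1/4}}\Big(1-\frac5{48}p^{-3/2}+O(p^{-3})\Big).\tag{3}$$
Let $\omega=e^{2\pi i/3}$ and $Y_k(p)=\omega^{-k}\mathrm{Ai}(\omega^{-k}p)$, with $k\in\{-1,0,1\}$ read modulo 3. Then
$$Y_{-1}+Y_0+Y_1=0,\qquad Y_kY_{k+1}'-Y_k'Y_{k+1}=\frac1{2\pi i}.\tag{4}$$
The Mellin transform of $\mathrm{Ai}^2$ [10, §9.11] gives
$$\int_0^\infty p^{5/2}\mathrm{Ai}^2\,dp=\frac5{192},\qquad \int_0^\infty p^{1/2}\mathrm{Ai}\,\mathrm{Ai}'\,dp=-\frac14\int_0^\infty p^{-1/2}\mathrm{Ai}^2\,dp=-\frac1{24}.\tag{5}$$
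We also use that $K^{\rm Ai}(p,p')=\int_0^\infty \mathrm{Ai}(p+r)\mathrm{Ai}(p'+r)\,dr$ is the kernel of an orthogonal projection.

Branches are principal. Limits $z\to\infty$ are taken at fixed $(x,t)$. Estimates involving $b$ or $\varepsilon$ below are uniform for $x\ge x_0$ and $0<t\le t_0$.

**Until Section 5.3 we assume $c=\pi$ and $\ell=0$.** The general case will follow by an affine change of variable. We have
$$F(z)=1+O(e^{\eta\operatorname{Re}z})\quad(\operatorname{Re}z\le0),\qquad F(z)=e^{\pi z}\big(1+O(e^{-\eta\operatorname{Re}z})\big)\quad(\operatorname{Re}z\ge0).\tag{6}$$
To see this, apply Phragmén–Lindelöf to $(F-1)e^{-\eta z}$ in the two left quadrants and to $(Fe^{-\pi z}-1)e^{\eta z}$ in the two right quadrants.

## 2. One function encodes the determinant

Put $A(z)=t^{1/6}\mathrm{Ai}(t^{2/3}z-t^{-1/3}x)$ and $B=\partial_xA$, so that $\partial_xB=(z-x/t)A$. A change of variable gives $Q=\det(1-K)$ on $L^2(\sigma\,dr)$, where
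$$K(r,r')=\frac{B(r)A(r')-A(r)B(r')}{r-r'}.$$
This kernel defines an orthogonal projection on $L^2(dr)$, and $\int K(r,r)\sigma\,dr<\infty$. So on $L^2(\sigma\,dr)$ it is positive and of trace class, and its norm is less than 1 because $\sigma<1$. The Airy equation gives
$$\partial_xK=A(r)A(r'),\qquad \partial_tK=\tfrac23B(r)B(r')+\Big(\frac{x}{3t}-\tfrac23(r+r')\Big)A(r)A(r').\tag{7}$$
These kernels have finite rank, so $K$ is smooth in $(x,t)$ in trace norm.

Let $\phi=(1-K)^{-1}A$. The equation $\phi(z)=A(z)+\int K(z,r)\phi(r)\sigma(r)\,dr$ extends $\phi$ to an entire function. Its derivatives grow at most polynomially on $\mathbb R$, by Cauchy–Schwarz in the integral formula for $K^{\rm Ai}$. By (6) and Cauchy's estimates, $\sigma\phi A$ and $\sigma\phi B$ are therefore Schwartz functions. The equation for $\phi$ reads
$$\phi=(1-\mathcal C_B)A+\mathcal C_AB,\qquad \mathcal C_g(z)=\int_{\mathbb R}\frac{\sigma(r)\phi(r)g(r)}{z-r}\,dr.\tag{8}$$

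Define
$$\theta(z)=-\tfrac23tz^{3/2}+xz^{1/2},\qquad T=\log Q+\frac{x^3}{12t}-\frac{\log t}{24}.$$
Then $u=T_{xx}$.

**Lemma 2.** *As $z\to+\infty$,*
$$\log\big(2\sqrt\pi z^{1/4}e^{-\theta}\phi\big)=-\frac{T_x}{z^{1/2}}+\frac{T_{xx}}{2z}+\frac{3T_t-T_{xxx}}{6z^{3/2}}+O(z^{-2}).\tag{9}$$

*Proof.* Consider the symmetric form $[f,g]=\int f\cdot\big((1-K)^{-1}g\big)\,\sigma\,dr$. By (7),
$$\partial_x[f,g]=[f_x,g]+[f,g_x]+[f,A][A,g].$$
Write $q=\log Q$, $P=[A,A]$, $M=[A,B]$, $N=[B,B]$ and $S=[rA,A]$. Then
$$q_x=-P,\qquad q_t=-\tfrac23N+\tfrac43S-\tfrac{x}{3t}P,\qquad P_x=2M+P^2,\qquad M_x=N+S-\tfrac xtP+PM.$$
By (3), $B/A=z^{1/2}-\frac{x}{2t}z^{-1/2}+O(z^{-1})$. So (8) gives
$$\phi/A=1+Pz^{-1/2}-Mz^{-1}+\big(S-\tfrac x{2t}P\big)z^{-3/2}+O(z^{-2}).$$
The three coefficients of $\log(\phi/A)$ are therefore
$$P=-q_x,\qquad -M-\tfrac12P^2=\tfrac12q_{xx},\qquad S-\tfrac x{2t}P+PM+\tfrac13P^3=\tfrac12q_t-\tfrac16q_{xxx}.$$
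Also by (3),
$$\log\big(2\sqrt\pi z^{1/4}e^{-\theta}A\big)=-\frac{x^2}{4t}z^{-1/2}+\frac{x}{4t}z^{-1}-\Big(\frac{x^3}{24t^2}+\frac5{48t}\Big)z^{-3/2}+O(z^{-2}).$$
This is the right side of (9) with $T-q$ in place of $T$. Add the two expansions. ∎

## 3. A small weight on three rays

Define $b>0$, $\kappa$ and $\varepsilon$ by
$$x=tb+2\sqrt b,\qquad \kappa=\frac{\partial x}{\partial b}=t+b^{-1/2},\qquad \varepsilon=b^{-1}\kappa^{-2/3}.$$
For large $x$ we have $b\ge1$ and $\kappa\le t_0+1$. Hence
$$s=1+t\sqrt b=\kappa\sqrt b,\qquad x/2\le b\kappa\le x,\qquad 1/b=O(\varepsilon),\qquad\varepsilon=O(1/x).\tag{10}$$
We regard functions of $z$ also as functions of $w=z-b$ or of $\zeta=\kappa^{2/3}w$. Note that $w/b=\varepsilon\zeta$.

For $z\notin(-\infty,b]$ put
$$G(z)=\sqrt w\,\Big(2\sqrt b-\tfrac23tw+\frac1{2\pi}\int_{-\infty}^b\frac{\log F(r)}{\sqrt{b-r}}\frac{dr}{z-r}\Big),\qquad H=G+\tfrac23\zeta^{3/2}.$$
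The integral contributes $\frac1{2\pi}\int_{\mathbb R}\log F(b-p^2)\,(\sqrt w-ip)^{-1}dp$ to $G$. This is a Cauchy transform of a Schwartz function. So $G$ and $H$ are continuous up to each side of the cut, including at $b$, and
$$H^++H^-=\log F\ \text{ on }(-\infty,b],\qquad G=\theta+O(z^{-1/2})\ \text{ as }z\to\infty.\tag{11}$$
Superscripts $\pm$ denote upper and lower boundary values.

In the $\zeta$-plane, let $\Sigma$ consist of the three rays $\Sigma_0=(0,\infty)$ and $\Sigma_{\pm1}=\pm i(0,\infty)$, oriented outwards. Let $\varsigma=1$ on $\Sigma_0$ and $\varsigma=-1$ on $\Sigma_{\pm1}$. Let $Y=Y_k$ on $\Sigma_k$, and define on $\Sigma$
$$L=Y'/Y,\qquad 1+\delta=(e^{2H}/F)^{\varsigma},\qquad \Delta=\delta Y^2.$$
The parameters $b$ and $\kappa$ were chosen to make $\Delta$ small.

**Lemma 3.** *Uniformly on $\Sigma$,*
$$\Delta=\varsigma Y^2\Big(\frac{4\varepsilon}{15s}\zeta^{5/2}-\frac{2j\sqrt\varepsilon}{b}\zeta^{1/2}\Big)+O\big(\varepsilon^2e^{-\sqrt{|\zeta|}}\big)=O\big(\varepsilon e^{-\sqrt{|\zeta|}}\big).$$

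*Proof.* Write $\log F(r)=\pi\max(r,0)+\rho(r)$. Then $\rho=O(e^{-\eta|r|})$ and $\int\rho=-2\pi j$. Integrating the first part explicitly gives $G=\frac\pi2z-\xi+D$, where
$$\xi=\tfrac23tw^{3/2}+z\arctan\sqrt{w/b}-\sqrt{bw},\qquad D=\frac{\sqrt w}{2\pi}\int_{-\infty}^b\frac{\rho(r)\,dr}{\sqrt{b-r}\,(z-r)}.\tag{12}$$
Note that $\xi=0$ at $w=0$, and $d\xi/dw=t\sqrt w+\arctan\sqrt{w/b}$.

*Expansion.* On $\Sigma$ we have $\operatorname{Re}w\ge0$. If $\operatorname{Re}a^2\ge0$, the formula $\arctan a=\int_0^1a(1+a^2p^2)^{-1}dp$ gives $|\arctan a-a+a^3/3|\le|a|^5/5$. Therefore
$$\tfrac23\zeta^{3/2}-\xi=\frac{2\varepsilon}{15s}\zeta^{5/2}+O(\varepsilon^2|\zeta|^{7/2}).$$

In $D$, the range $b/2<r<b$ contributes $O(e^{-\eta b/2})$, because $|z-r|\ge(|w|+b-r)/\sqrt2$ and
$$\int_0^\infty\frac{dp}{\sqrt p\,(a+p)}=\frac{\pi}{\sqrt a}\qquad(a>0).\tag{13}$$
For $r\le b/2$ we have $\frac1{\sqrt{b-r}\,(z-r)}=\frac{1+O(|r|/b)}{\sqrt b\,z}$. Thus
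$$D=-\frac jb\,\frac{\sqrt{\varepsilon\zeta}}{1+\varepsilon\zeta}+O(b^{-2}).$$
In particular, $D$ is bounded. By (6) and (10), we get $1+\delta=e^{2\varsigma E}$ with
$$E=\tfrac23\zeta^{3/2}-\xi+D+O(e^{-\eta b})=\frac{2\varepsilon}{15s}\zeta^{5/2}-\frac{j\sqrt\varepsilon}{b}\zeta^{1/2}+O\big(\varepsilon^2(1+|\zeta|)^{7/2}\big).$$

*Decay.* For $a>0$ we have $\arctan a\ge a/(1+a^2)$. For $a$ in the first quadrant,
$$\operatorname{Im}\arctan a=\tfrac12\operatorname{artanh}\frac{2\operatorname{Im}a}{1+|a|^2}\ge\frac{\operatorname{Im}a}{1+|a|^2}.$$
So along each ray
$$\frac{d}{d|\zeta|}\,\varsigma\operatorname{Re}\xi\ge\frac{\sqrt{|\zeta|/2}}{1+\varepsilon|\zeta|}.$$
For $\varepsilon\le1$, integration gives $\varsigma\operatorname{Re}\xi\ge\sqrt{|\zeta|}-3$. By (3), $|Y|^2\le C\exp(-\frac43\varsigma\operatorname{Re}\zeta^{3/2})$. Hence both $Y^2$ and $Y^2e^{2\varsigma E}$ are $O(e^{-2\sqrt{|\zeta|}})$.

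The lemma now follows from $|e^a-1-a|\le|a|^2\max(1,|e^a|)$ with $a=2\varsigma E$. ∎

## 4. The integral equation

**Lemma 4.** *There is a bounded function $m$ on $\Sigma$ such that $\phi=\kappa^{1/6}e^H\mathrm{Ai}(\zeta)\,m$ on $\Sigma_0$, and*
$$m(\zeta)=1+\int_\Sigma \Lambda(\zeta,v)\,\Delta(v)\,m(v)\,dv,\qquad \Lambda(\zeta,v)=\frac{L(\zeta)-L(v)}{\zeta-v}.\tag{14}$$

No uniformity in $(x,t)$ is claimed yet for the bound on $m$.

*Proof.* **Step 1: three functions that imitate the $Y_k$.** Let $A_k=t^{1/6}Y_k(t^{2/3}z-t^{-1/3}x)$. Following (8), set
$$\psi_k=(1-\mathcal C_B)A_k+\mathcal C_A\,\partial_xA_k\qquad(z\notin\mathbb R).$$
Then $\psi_0=\phi$, $\sum_k\psi_k=0$ and $\psi_{-1}(z)=\overline{\psi_1(\bar z)}$. By (4), $A\,\partial_xA_1-BA_1=-1/(2\pi i)$. So $\psi_1^+-\psi_1^-=\sigma\phi$, or equivalently
$$\psi_1^++\psi_{-1}^-=-\phi/F\quad\text{on }\mathbb R.\tag{15}$$

Let $\Omega_k$ be the closed sector from $\Sigma_{k-1}$ to $\Sigma_{k+1}$ that contains $\Sigma_k$. Thus $\Omega_0=\{|\arg\zeta|\le\pi/2\}$, $\Omega_1=\{0\le\arg\zeta\le3\pi/2\}$, and $\Omega_{-1}$ is the mirror image of $\Omega_1$. On $\Omega_k$, the function $Y_k$ has no zeros and (3) applies to it. Define $f_k$ on $\Omega_k$ by
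$$\kappa^{1/6}f_0=e^{-H}\phi,\qquad 
\kappa^{1/6}f_1=\begin{cases}e^H\psi_1,&\operatorname{Im}z>0,\\-e^{-H}(\phi+F\psi_{-1}),&\operatorname{Im}z<0,\end{cases}\qquad f_{-1}(\zeta)=\overline{f_1(\bar\zeta)}.$$
By (11) and (15), the two formulas for $f_1$ agree for $z\in(-\infty,b]$. So each $f_k$ is continuous on $\Omega_k$ and analytic inside. Moreover,
$$f_{k-1}+f_{k+1}=-(1+\delta)f_k\quad\text{on }\Sigma_k.\tag{16}$$
This is (15) for $k=0$, and it holds by definition for $k=\pm1$.

We claim that
$$f_k/Y_k\to1\quad\text{as }\zeta\to\infty\text{ in }\Omega_k.\tag{17}$$
In $\Omega_k$ we have $\psi_k\sim A_k$, because $\mathcal C_A,\mathcal C_B=O(1/z)$ and $\partial_xA_k/A_k=O(z^{1/2})$. With (3) and (11), this proves (17) for $f_0$, and for $f_1$ in the upper half-plane.

In the remaining quadrant $\operatorname{Re}z\le b$, $\operatorname{Im}z<0$, write
$$\kappa^{1/6}f_1=e^{-H}\big(\psi_1-(F-1)\psi_{-1}\big).$$
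Here (3) and (11) give $e^{-H}\psi_1\sim\kappa^{1/6}Y_1$ and $\psi_{-1}/\psi_1=O(e^{-2\operatorname{Re}\theta})$. For large $z$ in this quadrant, $\operatorname{Re}\theta\ge|\operatorname{Im}z|$. So (6) gives
$$(F-1)\psi_{-1}/\psi_1=O(e^{\eta\operatorname{Re}z-2|\operatorname{Im}z|})\to0.$$
This proves (17). In particular, the function $m$ defined as $f_k/Y_k$ on $\Sigma_k$ is bounded.

**Step 2: Cauchy's formula.** In the sector between $\Sigma_k$ and $\Sigma_{k+1}$, put
$$\alpha=2\pi i\,(f_kY_{k+1}'-f_{k+1}Y_k'),\qquad\beta=2\pi i\,(Y_kf_{k+1}-Y_{k+1}f_k).$$
By (4), $f_k=\alpha Y_k+\beta Y_k'$. In this sector the exponentials in $Y_k$ and $Y_{k+1}$ cancel, so $Y_kY_{k+1}$, $Y_k'Y_{k+1}$ and $Y_kY_{k+1}'$ are bounded. Hence (17) gives $\alpha\to1$ and $\beta\to0$ at infinity.

By (4) and (16), the jump of $\alpha$ across $\Sigma_k$, left side minus right side, is
$$2\pi i\big(f_k(Y_{k+1}'+Y_{k-1}')-(f_{k+1}+f_{k-1})Y_k'\big)=2\pi i\,\delta f_kY_k'=2\pi i\,L\Delta m.$$
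Likewise, the jump of $\beta$ is $-2\pi i\,\Delta m$. Both jumps are integrable by Lemma 3. Adding Cauchy's formulas for the three sectors gives
$$\alpha(\zeta)=1+\int_\Sigma\frac{(L\Delta m)(v)}{v-\zeta}\,dv,\qquad\beta(\zeta)=-\int_\Sigma\frac{(\Delta m)(v)}{v-\zeta}\,dv.$$
Insert these in $f_k/Y_k=\alpha+\beta Y_k'/Y_k$ and let $\zeta$ tend to $\Sigma_k$. The singularity at $v=\zeta$ cancels, and we obtain (14). ∎

## 5. Proof of Theorem 1

### 5.1. One iteration

By (3), $L=-\varsigma\zeta^{1/2}+O(1/\zeta)$ at infinity. So $L'=\zeta-L^2$ is bounded on each ray. For points on different rays, $|\zeta-v|\ge(|\zeta|+|v|)/\sqrt2$. Hence
$$|\Lambda(\zeta,v)|\le C\Big(1+\frac1{|\zeta|+|v|}\Big).$$
Let $\|f\|=\sup_\Sigma|f|/(1+|\zeta|^{-1/2})$. Lemma 3, (13) and (14) give $\|m-1\|\le C\varepsilon\|m\|$. Since $\|m\|$ is finite, for $x_0$ large we conclude that
$$\|m-1\|=O(\varepsilon).\tag{18}$$

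Now let $\zeta\to+\infty$. The identity $\Lambda=(L(\zeta)-L(v))(\zeta^{-1}+v\zeta^{-2})+v^2\zeta^{-2}\Lambda$ gives
$$m=1-\mu_1\zeta^{-1/2}-\mu_2\zeta^{-1}-\mu_3\zeta^{-3/2}+O(\zeta^{-2}),\qquad(\mu_1,\mu_2,\mu_3)=\int_\Sigma(1,L,v)\,\Delta m\,dv.$$
Each $\mu_i$ is $O(\varepsilon)$. Up to an error $O(\varepsilon^2)$, we may replace $m$ by 1 and $\Delta$ by its main term in Lemma 3.

To evaluate the resulting integrals, rotate $\Sigma_k$ to the ray $v=\omega^kp$, $p>0$. This is allowed because $Y_k$ decays in between. On the new ray,
$$\varsigma v^{1/2}\,dv=p^{1/2}\,dp,\qquad Y^2=\omega^k\mathrm{Ai}(p)^2,\qquad YY'=\mathrm{Ai}(p)\mathrm{Ai}'(p).$$
So the contributions of the three rays either coincide or sum to zero. By (5),
$$\int_\Sigma\varsigma v^{5/2}Y^2\,dv=\frac5{64},\qquad\int_\Sigma\varsigma v^{1/2}YY'\,dv=-\frac18,\qquad\int_\Sigma\varsigma v^{1/2}Y^2\,dv=\int_\Sigma\varsigma v^{5/2}YY'\,dv=0.$$
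Therefore
$$\mu_1=\frac{\varepsilon}{48s}+O(\varepsilon^2),\qquad\mu_2=\frac{j\sqrt\varepsilon}{4b}+O(\varepsilon^2).\tag{19}$$

### 5.2. Comparing coefficients

By Lemma 4 and (3), the left side of (9) equals
$$G-\theta-\tfrac14\log(1-b/z)-\tfrac5{48}\zeta^{-3/2}+\log m+O(z^{-2}).\tag{20}$$
The definition of $G$ gives $G-\theta=g_1z^{-1/2}+g_3z^{-3/2}+O(z^{-5/2})$. Here $g_3$ is continuous in $b>0$ and $t\ge0$, and
$$g_1=-\frac{tb^2}4-b^{3/2}+\frac1{2\pi}\int_{-\infty}^b\frac{\log F(r)}{\sqrt{b-r}}\,dr=-\frac{tb^2}4-\frac{b^{3/2}}3-\frac j{\sqrt b}+O(b^{-3/2}).$$

Compare the first two coefficients of (9) and (20). We use (19), together with $\kappa^{-1/3}\varepsilon=1/(b\kappa)\le2/x$ and $\kappa^{-2/3}\sqrt\varepsilon=1/s$. This yields
$$T_x=-g_1+\kappa^{-1/3}\mu_1=\frac{tb^2}4+\frac{b^{3/2}}3+\frac j{\sqrt b}+\frac1{48sb\kappa}+O(x^{-3/2}),\tag{21}$$
$$u=T_{xx}=\frac b2-\kappa^{-2/3}(2\mu_2+\mu_1^2)=\frac b2-\frac{j}{2bs}+O(x^{-2}).\tag{22}$$

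The third coefficient controls the constant of integration. For $x\in[x_0,x_0+1]$ and $0<t\le t_0$, both $b$ and $\kappa$ stay in a compact subset of $(0,\infty)$. So all three coefficients of (20) are bounded there. That is, $T_x$, $T_{xx}$ and $3T_t-T_{xxx}$ are bounded. Hence
$$\frac d{dt}\int_{x_0}^{x_0+1}T\,dx=\frac13\Big[T_{xx}\Big]_{x_0}^{x_0+1}+O(1)=O(1).$$
Integrating from $t_0$ shows that $\int_{x_0}^{x_0+1}T\,dx$ is bounded on $(0,t_0]$. Since $T_x$ is bounded, so is $T(x_0,t)$.

Now integrate (21) from $x_0$, using $dx=\kappa\,db$:
$$T=\frac{t^2b^3}{12}+\frac{7tb^{5/2}}{30}+\frac{b^2}6+j(2s+\log b)-\frac{\log\kappa}{24}+O(1).$$
Since $x=tb+2\sqrt b$ and $s=1+t\sqrt b$, the first three terms minus $x^3/(12t)$ equal
$$-\frac{4tb^{5/2}}{15}-\frac{5b^2}6-\frac{2b^{3/2}}{3t}=-\frac{F_1(xt)}{t^4}.$$
Finally, $\sqrt b=(s-1)/t$ and $t/\kappa=(s-1)/s$. We obtain
$$u=\frac{(s-1)^2}{2t^2}-\frac{jt^2}{2s(s-1)^2}+O(x^{-2}),\tag{23}$$
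$$\log Q=-\frac{F_1(xt)}{t^4}+2j\Big(s+\log\frac{s-1}t\Big)+\frac1{24}\log\frac{s-1}s+O(1).\tag{24}$$
This is Theorem 1 for $c=\pi$ and $\ell=0$.

### 5.3. General $c$ and $\ell$

Define $\tilde\sigma$ by $\sigma(r)=\tilde\sigma((cr+\ell)/\pi)$. It satisfies (A1)–(A3) with $\pi$ and $0$ in place of $c$ and $\ell$. Put
$$\tilde t=(\pi/c)^{3/2}t,\qquad\tilde x=(\pi/c)^{1/2}(x+t\ell/c),\qquad h=\ell\tilde t^2/\pi.$$
The definitions give
$$Q(x,t)=\tilde Q(\tilde x,\tilde t),\qquad u=\frac\pi c\,\tilde u-\frac\ell{2c},\qquad 2\tilde j=\gamma,\qquad\tilde x\tilde t=y+h.$$
Here $h/y=O(1/x)$. By Taylor's formula, replacing $y$ by $y+h$ changes

* $F_1$ by $hF_1'+\frac12h^2(s-1)+O(|h|^3)$;
* $(s-1)^2$ by $h(1-1/s)+h^2/(4s^3)+O(|h|^3y^{-2})$;
* $s$ by $O(|h|)$, and both $\log s$ and $\log(s-1)$ by $O(1/x)$.

The second term of (23) is $O(1/x)$ by (10), so it changes by $O(x^{-2})$. Insert these expansions in (23) and (24) for $\tilde\sigma$, and use
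$$\frac1{s^3}-\frac1{s(s-1)^2}=\frac{1-2s}{s^3(s-1)^2}.$$
This gives (1) and (2). ∎

## Appendix. A bound in a right half-plane is not enough

This appendix only justifies our reading of the growth condition in [1].

**Proposition 5.** *There is an entire function $F$, increasing and log-convex on $\mathbb R$, such that $F(r)-1\sim e^r$ as $r\to-\infty$ and $F(z)=e^{\pi z}(1+O(e^{-\operatorname{Re}z}))$ for $\operatorname{Re}z\ge0$, but (1) fails.*

*Proof.* We take
$$F=F_*+e^{2z}W,\qquad F_*=1+e^z+e^{2z}+e^{\pi z},\qquad W(z)=R(z)+\overline{R(\bar z)},$$
with $|W|\le1$ on $\mathbb R$. Let $\mathcal E=x^2\,|u-b/2+j/(2bs)|$. Formula (1) says that $\mathcal E$ is bounded.

**Step 1: a pole makes $\mathcal E$ unbounded.** Let $R$ be a polynomial of degree $d\ge1$ in $1/(z-z_*)$, where $\operatorname{Re}z_*<0$ and $\operatorname{Im}z_*=\frac12$. Take $t=b^{-2}$ and let $b\to\infty$. Then $x\sim2\sqrt b$, $\kappa^{2/3}\sim b^{-1/3}$ and $\varepsilon\sim b^{-2/3}$.

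Lemmas 2 and 3 are unchanged. In Lemma 4, $\alpha$ and $\beta$ acquire poles at $z_*$ and $\bar z_*$. Near $z_*$ put $\delta=Fe^{-2H}$. Then $f_{-1}=-f_0-\delta f_1$ there, so $\alpha-2\pi i\,\delta f_1Y_1'$ and $\beta+2\pi i\,\delta f_1Y_1$ are regular at $z_*$.

Hence (14) holds once we add to $\Sigma$ the clockwise circle $\Gamma=\{|z-z_*|=\frac1{10}\}$ and its mirror image. On $\Gamma$ we take $Y=Y_1$ and $m=f_1/Y_1$. On the mirror image we take the conjugate data.

By (12), locally uniformly in $\operatorname{Im}z>0$,
$$-2G=iz\log b-2ib+O(1).\tag{25}$$
On $\Gamma$ we have $|\zeta|\sim b^{2/3}$. So (3) gives
$$L=\zeta^{1/2}(1+O(1/b)),\qquad L\Delta=-\frac{Fe^{-2G}}{4\pi}\,(1+O(1/b))=O(b^{-2/5}).$$
Thus $\int_\Gamma|\Delta\,d\zeta|=O(\varepsilon b^{-2/5})$. The kernel $\Lambda$ is $O(1)$ when exactly one of its arguments lies on the circles, and $O(1/\varepsilon)$ when both do. The argument of Section 5.1 therefore gives (18) on the rays and $m=1+O(b^{-2/5})$ on the circles.

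We still have $\mu_1=O(\varepsilon)$. Adding the contribution of the circles to $\mu_2$ in (22), we find
$$u-\frac b2+\frac j{2bs}=\frac1\pi\operatorname{Re}\oint_\Gamma Fe^{-2G}\,dz+O(b^{-4/5}).$$
By (25) and the residue theorem, the integral equals $C(\log b)^{d-1}e^{-2G(z_*)}(1+o(1))$ with $C\ne0$. The factor $e^{-2G(z_*)}$ has modulus of order $b^{-1/2}$, and its argument is continuous and unbounded in $b$. So $\mathcal E\to\infty$ along a sequence $b\to\infty$.

**Step 2: push the pole to infinity.** Let $z_n=-n+i/2$, and let $U_n$ be the $\frac14$-neighbourhood of the segment $[z_n,z_{n+1}]$. Start with $R_1=a/(z-z_1)$, where $a>0$ is small.

Given $R_n$, Step 1 provides $x_n\ge n$ and $t_n\le1/n$ at which $\mathcal E>n$. By Runge's theorem, there is a nonconstant polynomial $R_{n+1}$ in $1/(z-z_{n+1})$ that is as close as we like to $R_n$, uniformly outside $U_n$.

At a fixed $(x,t)$, both $j$ and $u=\frac x{2t}-2M-P^2$ depend continuously on $W|_{\mathbb R}$ in the supremum norm. So we can make the successive errors so small that their sum is at most $a$ and all the inequalities $\mathcal E(x_n,t_n)>n$ survive in the limit. Since the sets $U_n$ leave every compact set, the limit $W$ is entire. For this $W$, formula (1) fails.

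Finally, $W=O(a)$ on $\{\operatorname{Re}z\ge0\}\cup\{|\operatorname{Im}z|\le\frac14\}$. This gives the stated asymptotics of $F$, and also $W',W''=O(a)$ on $\mathbb R$. Put $\nu(r)=\min(e^r,e^{(2-\pi)r})$. Direct differentiation shows that $(\log F_*)''\ge\nu/C$ and $(\log(F/F_*))''=O(a\nu)$. So $\log F$ is convex for small $a$. It tends to 0 at $-\infty$, so it is also increasing. ∎
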